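\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\algA}{\mathbf{A}}
\newcommand{\zero}{\mathbf 0_A}
\newcommand{\one}{\mathbf 1_A}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\CSAT}{\mathsf{CSAT}}
\DeclareMathOperator{\CEQV}{\mathsf{CEQV}}
\DeclareMathOperator{\PolSAT}{\mathsf{PolSAT}}
\DeclareMathOperator{\PolEQV}{\mathsf{PolEQV}}

\title[CSAT and CEQV for nilpotent Mal'tsev algebras: a short proof]{A short proof of the lower bounds for CSAT and CEQV in nilpotent Mal'tsev algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
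Given two circuits over a finite algebra $\algA$, the problem $\CSAT(\algA)$ asks whether they agree on some input, and $\CEQV(\algA)$ asks whether they agree on all inputs. Kompatscher showed that, if $\algA$ is a nilpotent Mal'tsev algebra of Fitting length $k \geq 2$, then the exponential time hypothesis excludes algorithms of running time $2^{o((\log N)^{k-1})}$ for both problems. A second proof, based on tame congruence theory, is due to Idziak, Kawa\l{}ek and Krzaczkowski.

We give a short proof that needs only basic commutator theory. Conjunctions are obtained as finite differences of a single periodic sequence, and one unconditional reduction from 3-SAT covers all algebras. The reduction produces polynomials, and not just circuits.
\end{abstract}

\maketitle

\section{Introduction}
Over a fixed finite algebra $\algA$ every equation can be solved by exhaustive search, and it is natural to ask which algebras allow for something faster. Idziak and Krzaczkowski \cite{IK22} studied this question for equations whose sides are given by circuits. This leads to the problem $\CSAT(\algA)$ of deciding whether an equation has a solution, and to the problem $\CEQV(\algA)$ of deciding whether it is an identity. If the sides are written out as polynomials, one speaks of $\PolSAT(\algA)$ and $\PolEQV(\algA)$.

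For Mal'tsev algebras the complexity is governed by the commutator. Supernilpotent algebras have polynomial time algorithms \cite{AM10, IK22, Kom18}, whereas non-nilpotent ones give rise to NP-complete and coNP-complete circuit problems \cite{IK22, IKK22}. In between, the relevant parameter is the \emph{Fitting length}, the number of supernilpotent layers needed to build $\algA$. Idziak, Kawa\l{}ek and Krzaczkowski \cite{IKK20} derived quasipolynomial lower bounds for a family of examples from the exponential time hypothesis (ETH), and Kompatscher extended them as follows.

\begin{theorem}[\cite{Kom21}] \label{theorem:main}
Assume ETH. If a finite nilpotent Mal'tsev algebra $\algA$ has Fitting length $k \geq 2$, then no deterministic algorithm solves $\CSAT(\algA)$ or $\CEQV(\algA)$ on inputs of size $N$ in time $2^{o((\log N)^{k-1})}$.
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain the theorem from the following reduction, which involves no complexity assumption.

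\begin{theorem} \label{theorem:reduction}
Let $\algA$ be a finite nilpotent Mal'tsev algebra of Fitting length $k \geq 2$, and let $0 \in A$. From a 3-CNF formula $\Phi$ with $M$ clauses one can compute, in time $2^{O(M^{1/(k-1)})}$, a polynomial $P$ over $\algA$ and an element $d \neq 0$ such that
\begin{itemize}
\item $P$ takes the value $d$, if $\Phi$ is satisfiable,
\item $P$ is identically $0$, if $\Phi$ is unsatisfiable.
\end{itemize}
\end{theorem}

There is a good reason to state the reduction separately: refutations of ETH were announced in October 2026 (see \cite{Gas26} for a proof and references), and they would make Theorem \ref{theorem:main} vacuous. We do not use them, and Theorem \ref{theorem:reduction} keeps its content regardless (see Section \ref{sect:open}).

The overall plan is the one of \cite{IKK20, Kom21}, and of \cite{Wei20, IKKW24} for groups. Each step down the Fitting series provides an $n$-ary conjunction of size $2^{O(n)}$, thanks to the interplay of two different primes (a phenomenon that goes back to \cite{BST90}), and $k-1$ such conjunctions are stacked. The work lies in finding conjunctions that fit together. In \cite{Kom21} this is done by rearranging wreath product representations along the whole series, using a theorem on clonoids and the description of supernilpotent congruences in \cite{MS21}. The proof then splits into reductions from graph colouring and from 3-SAT. The proof in \cite{IKK22}, which also covers polynomials and solvable Mal'tsev algebras, rests on tame congruence theory.

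We replace these tools by two observations. First, a difference operator turns \emph{any} polynomial into an absorbing one at a cost of $2^{O(n)}$, which we can afford. So the layers need not be coordinated, and each may be built in a subdirectly irreducible quotient of its own. There it suffices to find a non-constant sequence of period $p$ in a vector space of characteristic $q \neq p$, because the differences of such a sequence never vanish. Second, a maximality argument extracts from an absorbing polynomial a way of reading \emph{every} element of $A$ as a truth value. This removes the case distinction. As far as we know, neither observation has been used for this theorem before.

Section \ref{sect:background} lists the standard facts that we use. Section \ref{sect:cycles} provides the second prime, and Section \ref{sect:absorbing} contains the two observations. The theorems are proved in Section \ref{sect:proof}, and Section \ref{sect:open} closes with some remarks.

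\section{Background} \label{sect:background}
As in \cite{Kom21}, a finite algebra has a finite universe and a finite signature. From now on $\algA$ is a finite nilpotent algebra with a Mal'tsev term $m$, so $m(x,y,y) = m(y,y,x) = x$. We fix an element $0 \in A$ and put
$$x + y = m(x,0,y), \qquad x - y = m(x,y,0).$$
These need not be group operations, but they satisfy $x+0 = 0+x = x-0 = x$ and $x-x = 0$.

A \emph{polynomial} is a term in which elements of $A$ may occur as constants; it is thus a circuit in the shape of a tree. A polynomial of depth $O(n)$ has $2^{O(n)}$ nodes, so it can be evaluated in time $2^{O(n)}$. All implied constants depend only on $\algA$.

We write $\zero$ and $\one$ for the smallest and the largest congruence, $[0]_\delta$ for the $\delta$-class of $0$, and $\Cg(a,b)$ for the congruence generated by $(a,b)$. In a Mal'tsev algebra, reflexive subalgebras of $\algA^2$ are congruences. Therefore
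\begin{equation} \label{eq:principal}
\Cg(a,b) = \{ (h(a),h(b)) \colon h \text{ is a unary polynomial} \}.
\end{equation}

\subsection{Commutator theory}
Let $\alpha_1,\ldots,\alpha_n \in \Con(\algA)$. An \emph{$(\alpha_1,\ldots,\alpha_n)$-cube} is a map $F \colon \{0,1\}^n \to A$ of the form $F(\bar z) = f(\bar a_{1,z_1},\ldots,\bar a_{n,z_n})$, where $f$ is a polynomial, and the tuples $\bar a_{i,0}$ and $\bar a_{i,1}$ are coordinatewise $\alpha_i$-related. If all $\alpha_i$ equal $\theta$, we call $F$ a \emph{$\theta$-cube}. The \emph{commutator} $[\alpha_1,\ldots,\alpha_n]$ of Bulatov \cite{Bul01} is the least congruence $\delta$ with the following property: whenever such a cube satisfies $(F(\bar z,0),F(\bar z,1)) \in \delta$ for all $\bar z \in \{0,1\}^{n-1}$ other than $(1,\ldots,1)$, it also does so for $\bar z = (1,\ldots,1)$.

In Mal'tsev algebras the commutator has the following properties \cite{AM10}:
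\begin{itemize}
\item[(C1)] It is symmetric and monotone, lies below each of its arguments, and can only decrease when an argument is added.
\item[(C2)] It distributes over joins in each argument.
\item[(C3)] If $\delta \leq \alpha_i$ for all $i$, then $[\alpha_1/\delta,\ldots,\alpha_n/\delta] = ([\alpha_1,\ldots,\alpha_n] \lor \delta)/\delta$ in $\algA/\delta$.
\end{itemize}
Nilpotence of $\algA$ means that the series $\one \geq [\one,\one] \geq [\one,[\one,\one]] \geq \cdots$ reaches $\zero$. It is inherited by quotients.

\subsection{Fitting series}
Let $\theta^{\langle n \rangle}$ be the commutator of $n$ copies of $\theta$. We call $\theta$ \emph{supernilpotent modulo $\delta$} if $\theta^{\langle n \rangle} \leq \delta$ for some $n$, and \emph{supernilpotent} if this holds for $\delta = \zero$. The \emph{Fitting length} of $\algA$ is the least $k$ that admits a chain $\zero = \alpha_0 \leq \cdots \leq \alpha_k = \one$ in which each $\alpha_i$ is supernilpotent modulo $\alpha_{i-1}$.

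By (C1) and (C2) we have $(\alpha \lor \beta)^{\langle 2n \rangle} \leq \alpha^{\langle n \rangle} \lor \beta^{\langle n \rangle}$. So we can define the \emph{upper Fitting series} by letting $\lambda_0 = \zero$, and letting $\lambda_i$ be the largest congruence that is supernilpotent modulo $\lambda_{i-1}$. If $\algA$ has Fitting length $k$, then $\lambda_{k-1} \neq \one$. Moreover, for $i \geq 1$:
\begin{equation} \label{eq:fitting}
\text{if } b \notin [0]_{\lambda_i}, \text{ then } \Cg(0,b) \text{ is not supernilpotent modulo } \lambda_{i-1}.
\end{equation}

\subsection{Nilpotent Mal'tsev algebras}
A minimal congruence $\mu$ of a nilpotent algebra is central, i.e.\ $[\one,\mu] = \zero$. The usual description of central extensions therefore takes the following form.

\begin{theorem}[{\cite[Proposition 7.1]{FM87}}] \label{theorem:central}
Let $\mu$ be a minimal congruence of $\algA$. Then $L = [0]_\mu$, with addition $+$ and subtraction $-$, is a non-zero vector space over $\F_q$ for a prime $q$, the \emph{characteristic} of $\mu$. There is a map $\ell \colon A \to L$ that is bijective on every $\mu$-class, such that every basic operation $f$ satisfies
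$$\ell(f(x_1,\ldots,x_r)) = f'(\ell(x_1),\ldots,\ell(x_r)) + \hat f(x_1/\mu,\ldots,x_r/\mu)$$
for a linear map $f' \colon L^r \to L$ and some map $\hat f \colon (A/\mu)^r \to L$.
\end{theorem}

In \cite{FM87} this is formulated for the centre, but the proof is the same for every central congruence: $\ell(x)$ is $x$ minus a fixed representative of its class. The exponent of $L$ is prime because $\mu$ is minimal; see also \cite[Sections 3 and 4]{Aic19}.

\section{A result about non-supernilpotent congruences} \label{sect:cycles}
In this section we show that a single prime cannot account for a failure of supernilpotence. This fact is known, from \cite{BB87} for algebras and from \cite{MS21} for congruences. To stay self-contained we prove the form that we need, by the degree argument of Aichinger \cite{Aic19}.

\begin{lemma} \label{lemma:cycle}
Let $\theta \in \Con(\algA)$ be not supernilpotent, and let $q$ be a prime. Then there are $e \in [0]_\theta$ and a prime $p \neq q$ such that some iterate of the map $y \mapsto y+e$ has a cycle of length $p$.
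\end{lemma}

\begin{proof}
Take a maximal chain of congruences $\zero = \theta_0 < \cdots < \theta_s = \theta$. Theorem \ref{theorem:central}, applied to $\theta_i/\theta_{i-1}$ in $\algA/\theta_{i-1}$, gives vector spaces $L_i = [0]_{\theta_i}/\theta_{i-1}$ and maps $\ell_i \colon A \to L_i$. The class $x/\theta_i$ is determined by $x/\theta$ and $\ell_{i+1}(x),\ldots,\ell_s(x)$.

Suppose that some $L_i$ has characteristic $p \neq q$, and pick $e \in [0]_{\theta_i} \setminus [0]_{\theta_{i-1}}$. The map $y \mapsto y+e$ preserves the finite set $[0]_{\theta_i}$, so it has a cycle there. Modulo $\theta_{i-1}$ it is a translation of $L_i$ of order $p$. Thus the length of the cycle is a multiple of $p$, and a suitable iterate has a cycle of length $p$.

It remains to rule out that all $L_i$ have characteristic $q$. Assume that they do. A function from $\{0,1\}^n$ to $L_i$ has a unique multilinear expansion in $z_1,\ldots,z_n$, and hence a degree. Let $r$ be the largest arity of a basic operation, and $D = r|A|$. We claim that $\ell_i \circ F$ has degree at most $D^{s-i}$, for every $i$ and every $\theta$-cube $F$.

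We use induction on the polynomial that defines $F$. Variables and constants give degree at most $1$. If $F = f(F_1,F_2,\ldots)$ for a basic operation $f$, then
$$\ell_i \circ F = f'(\ell_i \circ F_1, \ell_i \circ F_2,\ldots) + \hat f(F_1/\theta_i, F_2/\theta_i, \ldots).$$
The first summand obeys the bound, since $f'$ is linear. Every $F_j$ is constant modulo $\theta$. So the second summand is constant if $i = s$, and otherwise it is a function of the $\F_q$-coordinates of the maps $\ell_{i'} \circ F_j$ with $i' > i$. These coordinates have degree at most $D^{s-i-1}$, and there are at most $rK$ of them, where $q^K = |[0]_\theta|$. Any function of $rK$ variables over $\F_q$ has an expression of degree at most $(q-1)rK \leq rq^K \leq D$. This proves the claim.

Now let $n = D^s+2$, and let $F$ be an $n$-dimensional $\theta$-cube with $F(\bar z,0) = F(\bar z,1)$ for all $\bar z \neq (1,\ldots,1)$. Then $\ell_i(F(\bar z,1)) - \ell_i(F(\bar z,0))$ is a constant multiple of $z_1 \cdots z_{n-1}$, and by the claim it is zero. As this holds for every $i$, we get $F(\bar z,0) = F(\bar z,1)$ also for $\bar z = (1,\ldots,1)$. Hence $\theta^{\langle n \rangle} = \zero$, a contradiction.
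\end{proof}

\section{Absorbing polynomials} \label{sect:absorbing}
We say that an $n$-ary polynomial $t$ \emph{vanishes at the faces through} $\bar a \in A^n$ if $t(\bar x) = 0$ whenever $x_i = a_i$ for some $i$. For $\bar a = (0,\ldots,0)$ we call $t$ \emph{$0$-absorbing}. In this section we construct such polynomials and turn them into Boolean gates.

\subsection{A difference operator}
For an $n$-ary polynomial $f$ and $\bar a \in A^n$ put $f_0 = f$,
$$f_i(\bar x) = f_{i-1}(\bar x) - f_{i-1}(x_1,\ldots,x_{i-1},a_i,x_{i+1},\ldots,x_n),$$
and $\partial_{\bar a} f = f_n$. We omit the subscript if $\bar a = (0,\ldots,0)$. Operators of this kind are classical; they appear in Higman's commutator calculus \cite{Hig67}, in \cite[Chapter 14]{FM87} and in \cite{AM10}. The depth of $\partial_{\bar a} f$ exceeds that of $f$ by $O(n)$.

\begin{lemma} \label{lemma:difference}
The polynomial $\partial_{\bar a} f$ vanishes at the faces through $\bar a$. Suppose further that $\delta \in \Con(\algA)$, that $v_i \neq a_i$ for all $i$, and that $f$ maps all points of $\prod_i \{a_i,v_i\}$ other than $\bar v$ into $[0]_\delta$. Then $\partial_{\bar a} f(\bar v)$ is $\delta$-related to $f(\bar v)$.
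\end{lemma}

\begin{proof}
If $x_i = a_i$, then $f_i(\bar x) = 0$ because $y-y = 0$, and the later steps preserve this because $0-0=0$. In the second situation every $f_i$ agrees with $f$ modulo $\delta$ on $\prod_i \{a_i,v_i\}$. This follows by induction from $y - 0 = y$, since the term that is subtracted is always a value at a point other than $\bar v$.
\end{proof}

\subsection{Main lemmas}
The next proposition provides the conjunctions. By Lemma \ref{lemma:difference} the absorbing property comes for free, so we only have to keep one value away from $0$.

\begin{proposition} \label{proposition:and}
Let $b \in A$ and $\delta \in \Con(\algA)$ be such that $\Cg(0,b)$ is not supernilpotent modulo $\delta$. Given $n$, one can compute in time $2^{O(n)}$ an $n$-ary $0$-absorbing polynomial $t$ of depth $O(n)$ with $t(b,\ldots,b) \notin [0]_\delta$.
\end{proposition}

\begin{proof}
Let $\theta = \Cg(0,b)$ and $\gamma = \bigwedge_j \theta^{\langle j \rangle}$. We may enlarge $\delta$ until it is maximal with $\gamma \not\leq \delta$. Then $\algA/\delta$ has a least non-zero congruence, namely $(\gamma \lor \delta)/\delta$. By (C1) and (C3), the congruence $(\theta \lor \delta)/\delta = \Cg(0/\delta,b/\delta)$ is not supernilpotent. It is enough to find a polynomial $f$ of depth $O(n)$ with $\partial f(b,\ldots,b) \neq 0$ in $\algA/\delta$, since we can then lift its constants to $A$ and take $t = \partial f$.

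So we may assume that $\delta = \zero$ and that $\algA$ has a least non-zero congruence $\mu$. Let $q$ be its characteristic, $L = [0]_\mu$ and $l \in L \setminus \{0\}$. By \eqref{eq:principal}, any two distinct elements are mapped to $0$ and $l$, in this order, by some unary polynomial.

\smallskip
\emph{A counter modulo $p$.} Lemma \ref{lemma:cycle} gives $e \in [0]_\theta$, a prime $p \neq q$ and distinct elements $y_j$, $j \in \Z_p$, such that for some $s$ the $s$-th iterate of $y \mapsto y+e$ sends each $y_j$ to $y_{j+1}$. By \eqref{eq:principal} there is a unary polynomial $h$ with $h(0) = 0$ and $h(b) = e$. Let $\tau_x$ be the $s$-th iterate of $y \mapsto y + h(x)$. Then $\tau_x(y)$ is a polynomial in $x$ and $y$, with $\tau_0(y_j) = y_j$ and $\tau_b(y_j) = y_{j+1}$.

\smallskip
\emph{Moving the cycle into $L$.} There are unary polynomials $g$ that send $y_0$ to $0$ and are not constant on the cycle. Choose one that sends as many $y_j$ as possible into $L$. Suppose that $g(y_j) \notin L$ for some $j$. Then some unary polynomial $g'$ satisfies $g'(0) = 0$ and $g'(g(y_j)) = l$. It preserves $L$, so $g' \circ g$ is a better choice than $g$. Hence $u(j) = g(y_j)$ defines a non-constant map $u \colon \Z_p \to L$.

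\smallskip
\emph{Taking differences.} Put $(\Delta u)(j) = u(j+1) - u(j)$. If $\Delta u$ were constant with value $c$, then summing over $j$ would give $pc = 0$. As $p \neq q$, this would force $c = 0$, and $u$ would be constant. So $\Delta u$ is not constant, and by induction neither is $\Delta^n u$. Pick $j$ with $(\Delta^n u)(j) \neq 0$, and let
$$f(x_1,\ldots,x_n) = g(\tau_{x_n}(\cdots \tau_{x_1}(y_j) \cdots)).$$
At a point of $\{0,b\}^n$ with $w$ entries equal to $b$, this polynomial has the value $u(j+w)$. All these values lie in the Abelian group $L$, and therefore
$$\partial f(b,\ldots,b) = \sum_{w=0}^n (-1)^{n-w} \binom{n}{w} u(j+w) = (\Delta^n u)(j) \neq 0.$$
Only $j$ depends on $n$, and it is found by trying all $p$ values.
\end{proof}

The polynomial $t$ computes a conjunction on $\{0,b\}^n$. The variables of an equation, however, range over all of $A$, and so we have to assign a truth value to each of the other elements too. In the following lemma $\chi$ is applied to tuples coordinatewise.

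\begin{lemma} \label{lemma:decode}
Let $b$ and $\delta$ be as in Proposition \ref{proposition:and}. Given $n$, one can compute in time $2^{O(n)}$ a map $\chi \colon A \to \{0,1\}$ with $\chi(0) = 0$ and $\chi(b) = 1$, an element $c \notin [0]_\delta$, and $n$-ary polynomials $t_\sigma$ of depth $O(n)$, one for each $\sigma \in \{0,1\}^n$, such that
\begin{enumerate}
\item $t_\sigma(\bar x) = 0$ for all $\bar x \in A^n$ with $\chi(\bar x) \neq \sigma$,
\item $t_\sigma(\bar x) = c$ for the tuple $\bar x \in \{0,b\}^n$ with $\chi(\bar x) = \sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $t$ from Proposition \ref{proposition:and} with $2n|A|$ variables, and index them by the pairs $(e,j) \in A \times \{1,\ldots,2n\}$. For a set $I$ of such pairs, let $\bar v^I$ be the tuple whose entry at $(e,j)$ is $e$ if $(e,j) \in I$, and $b$ otherwise. We know that $t(\bar v^{\emptyset}) \notin [0]_\delta$. By trying all $2^{O(n)}$ sets, find a maximal $I$ with $t(\bar v^I) \notin [0]_\delta$. It contains every pair $(b,j)$ by maximality, and no pair $(0,j)$ because $t$ is $0$-absorbing. Let $\bar v = \bar v^I$, and define $\bar a$ by
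$$(a_{e,j},v_{e,j}) = \begin{cases} (0,e) & \text{if } (e,j) \in I,\\ (e,b) & \text{if } (e,j) \notin I. \end{cases}$$
Then $a_{e,j} \neq v_{e,j}$ for all pairs. A point of $\prod \{a_{e,j},v_{e,j}\}$ other than $\bar v$ either has an entry $0$, or it equals $\bar v^J$ for some $J \supsetneq I$. In both cases $t$ maps it into $[0]_\delta$. By Lemma \ref{lemma:difference}, the polynomial $t' = \partial_{\bar a} t$ vanishes at the faces through $\bar a$, and $c = t'(\bar v)$ lies outside $[0]_\delta$.

For each $e$ we can renumber the $2n$ pairs $(e,j)$ so that $(e,1),\ldots,(e,n)$ all lie in $I$ or all lie outside $I$. Put $\chi(e) = 1$ in the first case and $\chi(e) = 0$ in the second. Then $\chi(0) = 0$ and $\chi(b) = 1$. We obtain $t_\sigma(x_1,\ldots,x_n)$ from $t'$ by substituting, for the variable with index $(e,j)$,
$$\begin{cases}
x_j & \text{if } j \leq n,\ \chi(e) = 0 \text{ and } \sigma_j = 1,\\
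e - x_j & \text{if } j \leq n,\ \chi(e) = 1 \text{ and } \sigma_j = 0,\\
\text{the constant } v_{e,j} & \text{otherwise.}
\end{cases}$$
If $\chi(x_j) \neq \sigma_j$, then for $e = x_j$ the variable $(e,j)$ receives the value $a_{e,j}$. This gives (1). For the tuple in (2) every variable $(e,j)$ receives the value $v_{e,j}$, which gives (2).
\end{proof}

\section{Proof of Theorem \ref{theorem:main}} \label{sect:proof}
We first stack the polynomials of Section \ref{sect:absorbing} along the upper Fitting series.

\begin{proof}[Proof of Theorem \ref{theorem:reduction}]
Let $n = \lceil M^{1/(k-1)} \rceil$. After repeating clauses, we can write $\Phi$ as a conjunction of $n^{k-2}$ formulas $\Psi$ with $n$ clauses each. Adding dummy variables, we regard each $\Psi$ as a formula in exactly $3n$ variables.

Pick $b \notin [0]_{\lambda_{k-1}}$. By \eqref{eq:fitting} we can apply Lemma \ref{lemma:decode} to $b$, $\delta = \lambda_{k-2}$ and the arity $3n$. This gives $\chi$, polynomials $t_\sigma$ and an element $c_{k-2} \notin [0]_{\lambda_{k-2}}$. For $i = k-2,\ldots,0$ we construct an element $c_i \notin [0]_{\lambda_i}$ and a list of $n^i$ polynomials in the variables of $\Phi$ and the dummy variables, such that for every tuple $\bar x$ over $A$:
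\begin{enumerate}
\item[(a)] if $\chi(\bar x)$ does not satisfy $\Phi$, then some polynomial of the list is $0$ at $\bar x$;
\item[(b)] if $\chi(\bar x)$ satisfies $\Phi$, and $\bar x$ has entries in $\{0,b\}$, then all of them equal $c_i$ at $\bar x$.
\end{enumerate}

For $i = k-2$ the list has one polynomial for each $\Psi$. It is the sum of the $t_\sigma$, in the variables of $\Psi$, over the at most $2^{3n}$ satisfying assignments $\sigma$ of $\Psi$. We bracket the sum as a balanced tree, and the empty sum is $0$. At any $\bar x$, the only summand that can be non-zero is the one given by $\chi(\bar x)$. Since $0$ is neutral for $+$, both (a) and (b) follow from Lemma \ref{lemma:decode}.

For the step from $i \geq 1$ to $i-1$, use \eqref{eq:fitting} and Proposition \ref{proposition:and} to get an $n$-ary $0$-absorbing polynomial $t$ such that $c_{i-1} = t(c_i,\ldots,c_i)$ lies outside $[0]_{\lambda_{i-1}}$. Cut the list into blocks of length $n$ and apply $t$ to each block. This preserves (a) and (b).

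For $i = 0$ we are left with a single polynomial $P$ and an element $d = c_0 \neq 0$. If $\Phi$ is unsatisfiable, then $P$ is identically $0$ by (a). If $\Phi$ is satisfiable, then $P$ takes the value $d$ by (b), as $\chi$ maps $\{0,b\}$ onto $\{0,1\}$. Each of the $k-1$ stages adds depth $O(n)$ and takes time $2^{O(n)}$.
\end{proof}

ETH \cite{IP01} asserts that, for some $\varepsilon > 0$, 3-SAT in $V$ variables cannot be solved in time $O(2^{\varepsilon V})$. By the Sparsification Lemma \cite{IPZ01}, it implies that 3-SAT with $M$ clauses cannot be solved in time $2^{o(M)}$ (see \cite[Theorem 14.4]{CFK15}).

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $k \geq 3$. In Theorem \ref{theorem:reduction}, the formula $\Phi$ is satisfiable if and only if $P = d$ has a solution, and also if and only if $P = 0$ is not an identity. Both instances have size $N \leq 2^{O(M^{1/(k-1)})}$, so $(\log N)^{k-1} = O(M)$. An algorithm of running time $2^{o((\log N)^{k-1})}$ for either problem would thus decide 3-SAT in time $2^{O(M^{1/(k-1)})} + 2^{o(M)} = 2^{o(M)}$, which contradicts ETH.

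For $k = 2$ the theorem only excludes the running time $N^{o(1)}$, and this does not suffice to read the input. Indeed, let $Z$ be a balanced sum of $2^n$ copies of $0$, which has size $2^{O(n)}$, and let $b \neq 0$. Replacing any one summand by $b$ changes the value of $Z$ to $b$. This changes both whether $Z = b$ has a solution and whether $Z = 0$ is an identity. So each of the $2^n$ summands has to be inspected.
\end{proof}

\section{Discussion} \label{sect:open}
We end with two remarks, on the scope of the proof and on the role of ETH.

All our instances are polynomials. Hence Theorem \ref{theorem:main} also holds for $\PolSAT(\algA)$ and $\PolEQV(\algA)$, which is the nilpotent case of the result in \cite{IKK22}; the use of balanced sums for this purpose is mentioned in \cite{Kom21}. We have not treated the solvable algebras that \cite{IKK22} covers in addition. Nilpotence enters our argument only through Theorem \ref{theorem:central}, in the proofs of Lemma \ref{lemma:cycle} and Proposition \ref{proposition:and}.

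Theorem \ref{theorem:reduction} transfers any lower bound for 3-SAT that exceeds the cost of the reduction. For instance, if $k \geq 3$, then a polynomial time algorithm for $\CSAT(\algA)$ or $\CEQV(\algA)$ would solve 3-SAT with $M$ clauses in time $2^{O(\sqrt M)}$. This is far below the bound $2^{O(M/\sqrt{\log M})}$ of \cite{Gas26}. So the reduction remains evidence against the tractability of these problems even without ETH.

\end{document}
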